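\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{ThmIntro}{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{rem}[equation]{Remark}
\newtheorem{DefnIntro}[ThmIntro]{Definition}

\newcommand{\eps}{\varepsilon}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\K}{\mathbf{K}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Hb}{\overline{H^1}}
\newcommand{\HT}{\mathcal{H}_{\mathrm{t}}}
\newcommand{\HFD}{\mathcal{H}_{\mathrm{fd}}}
\newcommand{\WAPT}{\mathcal{WAP}_{\mathrm{t}}}
\newcommand{\WAPAP}{\mathcal{WAP}_{\mathrm{ap}}}
\newcommand{\WAPFD}{\mathcal{WAP}_{\mathrm{fd}}}

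\begin{document}

\title[Reduced 1-cohomology by averaging over balls]{Vanishing of reduced 1-cohomology by averaging over balls}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cornulier and Tessera proved that, for a class of locally compact groups including the real triangulable Lie groups, weakly almost periodic Banach representations without invariant vectors have no reduced 1-cohomology. We give a short proof that makes no use of the word metric. Its main step is to average an orbit over the balls of an irreducible normal vector subgroup, and then over the logarithm of the radius. The argument also gives their results on amenable Lie groups, solvable $p$-adic algebraic groups and finitely generated solvable groups of finite Pr\"ufer rank.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Background}

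Let $G$ be a locally compact group. By a \emph{$G$-module} we mean a real or complex Banach space $E$ with a strongly continuous representation $\pi$ of $G$ by bounded operators. It is \emph{weakly almost periodic} (WAP) if all orbits are relatively weakly compact, as happens for bounded representations on reflexive spaces. A \emph{cocycle} is a continuous map $b:G\to E$ with $b(gh)=b(g)+\pi(g)b(h)$. It is an \emph{almost coboundary} if it is a limit, uniformly on compact subsets, of cocycles $g\mapsto v-\pi(g)v$. Cocycles modulo almost coboundaries form the reduced cohomology $\Hb(G,E)$.

For many solvable groups, very few modules carry reduced cohomology. In the unitary case this goes back to Guichardet \cite{Gui} for nilpotent groups, and to Delorme \cite{Del} for connected solvable Lie groups; Martin \cite{Mar} treated amenable connected Lie groups. Shalom \cite{Sha} named the phenomenon (Properties $\HT$ and $\HFD$) and applied it to large-scale geometry. Cornulier and Tessera \cite{CT} introduced the following stronger forms of his two properties.

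\begin{DefnIntro}
The group $G$ has \emph{Property $\WAPT$} if $\Hb(G,E)=0$ whenever $E$ is WAP and the space $E^G$ of invariant vectors is zero. It has \emph{Property $\WAPFD$} if every cocycle in a WAP module is either an almost coboundary, or unbounded modulo some closed submodule of finite codimension.
\end{DefnIntro}

\subsection{Main results}

A \emph{local field} is a non-discrete locally compact field. A group is \emph{compact-by-nilpotent} if it becomes nilpotent modulo some compact normal subgroup.

\begin{DefnIntro}[\cite{CT}]\label{defc}
A locally compact group $G$ is in the class $\mathfrak{C}$ if $G=UN$ for closed subgroups $U$ and $N$, with $U$ normal, subject to the following conditions.
\begin{enumerate}[(a)]
\item $N$ is compactly generated and compact-by-nilpotent.
\item $U=U_1\times\dots\times U_m$, where $N$ normalizes each factor, and each factor is open in the group of points of a unipotent algebraic group over a local field of characteristic zero.
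\item Some cocompact subgroup of $U$ is a product of subsets $V_1\cdots V_k$, and for each $i$ there is $t_i\in N$ with $t_i^{-n}vt_i^n\to1$ for all $v\in V_i$.
\end{enumerate}
\end{DefnIntro}

Our purpose is to give a short proof of the main theorem of \cite{CT}.

\begin{ThmIntro}[Cornulier--Tessera]\label{Main}
Every group in the class $\mathfrak{C}$ has Property $\WAPT$, and hence Property $\HT$.
\end{ThmIntro}

We deduce it from a criterion that requires neither compact generation nor contracting elements, and holds in any characteristic.

\begin{ThmIntro}\label{criterion}
Let $U$ be a closed normal subgroup of a locally compact group $G$. Suppose that $U$ has a finite central series of closed subgroups, normal in $G$, each of whose factors is
\begin{itemize}
\item either compact,
\item or a finite-dimensional vector space over a local field, on which $G$ acts linearly through a compact-by-nilpotent quotient.
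\end{itemize}
Then $\Hb(G,E)=0$ for every WAP $G$-module $E$ with $E^U=0$.
\end{ThmIntro}

Both theorems are proved in Sections \ref{s:prelim}--\ref{s:main}. The only outside result on Banach representations used there is the classical splitting of the invariant vectors (Theorem \ref{split}). Section \ref{s:other}, which is not needed for Theorem \ref{Main}, applies the criterion to the three families of groups featured in \cite{CT}.

\begin{ThmIntro}[Cornulier--Tessera]\label{fd}
Property $\WAPFD$ holds for
\begin{enumerate}
\item amenable Lie groups with finitely many components;
\item the groups $\mathbb{G}(\Q_p)$, where $\mathbb{G}$ is a solvable linear algebraic $\Q_p$-group; these have Property $\WAPT$ if $\mathbb{G}$ is connected;
\item finitely generated, virtually solvable groups of finite Pr\"ufer rank.
\end{enumerate}
\end{ThmIntro}

These groups therefore also have the weaker Properties $\HFD$ of \cite{Sha} and $\WAPAP$ of \cite{CT}.

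\subsection{The method, and earlier work}

The argument is already visible in $\mathrm{SOL}=\R^2\rtimes\R$. Let $A$ be one of the two invariant axes, so that each $g$ dilates $A$ by a factor $e^{\theta(g)}$. Consider an affine isometric action with WAP linear part and no nonzero $A$-invariant vector. Let $y(r)$ be the mean of the orbit of $0$ over the interval $[-e^r,e^r]\subset A$. By the mean ergodic theorem, $g$ sends $y(r)$ close to $y(r+\theta(g))$ when $r$ is large. So the whole group approximately slides the curve $y$ along itself. This curve grows sublinearly, and therefore its Ces\`aro means are almost fixed. The second axis plays no role. The general case reduces to this picture, by induction along a series with irreducible factors.

To our knowledge, the only earlier proof of Theorem \ref{Main} is that of \cite{CT}. It shows that cocycles are sublinear on all of $G$, by means of a combing of $G$, and then averages them over controlled F\o lner sets. The construction of the combing and of these sets rests on estimates of the word metric from \cite{CTDehn}. Controlled F\o lner sets also underlie the related results of Erschler--Zheng \cite[Corollary 3.13]{EZ}, for unitary representations, and of Thom \cite{Tho}, for mixing representations on superreflexive spaces. Our proof dispenses with the combing, the controlled F\o lner sets in $G$ and the metric estimates. It does not, on the other hand, recover the results of \cite{CT} on isoperimetry and compression, for which those sets are needed.

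Several ingredients are borrowed. Averaging over a central subgroup is a known device; see \cite{ANT}, \cite[Proposition 3.3]{DT} and \cite[\S 4.3]{CT}, and, for the resulting vanishing statement, \cite[Theorem 4.1.3]{Sha} and \cite[Theorem 2]{BRS}. We use Mautner's phenomenon, as do \cite{Sha,CT}. The Ces\`aro mean is a one-dimensional form of the principle of Cornulier--Tessera--Valette \cite{CTV} that sublinearity yields almost fixed points. The new step is Proposition \ref{balls}, which applies this principle to the logarithm of the radius rather than to the group.

\section{Preliminaries on Banach modules}\label{s:prelim}

\subsection{Cocycles and affine actions}

A WAP representation is bounded, by the uniform boundedness principle. After renorming, we always assume that it is isometric. A cocycle $b$ then defines an affine isometric action $\alpha(g)x=\pi(g)x+b(g)$, and
\[\|b(gh)\|\le\|b(g)\|+\|b(h)\|,\qquad \|b(g^{-1})\|=\|b(g)\|.\]
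It is an almost coboundary exactly when $\alpha$ has \emph{almost fixed points}, that is, a net $(x_i)$ such that $\alpha(g)x_i-x_i\to0$ uniformly on compact subsets of $G$.

Evaluating $b$ at $ga=(gag^{-1})g$ gives
\begin{equation}\label{conj}
\alpha(g)b(a)=b(gag^{-1})+\pi(gag^{-1})b(g).
\end{equation}
For a compactly supported Radon probability measure $\mu$ on $G$, put $b(\mu)=\int b\,d\mu$ and $\pi(\mu)v=\int\pi(a)v\,d\mu(a)$. Integrating \eqref{conj}, we get
\begin{equation}\label{average}
\alpha(g)b(\mu)=b(g\mu g^{-1})+\pi(g\mu g^{-1})b(g).
\end{equation}
If $\pi$ is trivial on a normal subgroup $A$, then $b|_A$ is a homomorphism, so it vanishes as soon as it is bounded. In this case \eqref{conj} reads
\begin{equation}\label{equiv}
b(gag^{-1})=\pi(g)b(a)\qquad(g\in G,\ a\in A).
\end{equation}

\subsection{The mean ergodic theorem}

For a subgroup $H$ of $G$, let $E_H$ be the closed span of the vectors $\pi(h)v-v$, with $h\in H$ and $v\in E$. The following decomposition goes back to Alaoglu--Birkhoff and Ryll-Nardzewski; see \cite[Theorem 14]{BRS}.

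\begin{thm}\label{split}
If $E$ is WAP, then $E=E^H\oplus E_H$ for every subgroup $H$.
\end{thm}

When $H$ is normal, both summands are WAP $G$-modules, and cocycles split accordingly. Call a net $(\mu_i)$ of compactly supported probability measures \emph{asymptotically $H$-invariant} if $\|\mu_i*\delta_h-\mu_i\|\to0$ for every $h\in H$.

\begin{cor}\label{ergodic}
If $E$ is WAP, $E^H=0$ and $(\mu_i)$ is asymptotically $H$-invariant, then $\pi(\mu_i)v\to0$, uniformly for $v$ in compact subsets of $E$.
\end{cor}
\begin{proof}
The operators $\pi(\mu_i)$ have norm at most $1$. They tend to $0$ on each vector $\pi(h)v-v$, and these vectors span a dense subspace.
\end{proof}

\section{A criterion for vanishing}\label{s:criterion}

\subsection{Removable subgroups}

\begin{defn}
A closed normal subgroup $A$ of $G$ is \emph{removable} in $G$ if $\Hb(G,E)=0$ for every WAP $G$-module $E$ with $E^A=0$.
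\end{defn}

In that case, for any WAP module $E$, the component of a cocycle in $E_A$ is an almost coboundary. Property $\WAPT$ says that $G$ is removable in itself.

\begin{lem}\label{easy}
A closed normal subgroup $A$ is removable if it is central, or compact, or more generally an increasing union of compact normal subgroups of $G$.
\end{lem}
\begin{proof}
There is an asymptotically $A$-invariant net $(\mu_i)$ of measures that are invariant under conjugation by $G$. In the central case, take uniform measures on F\o lner sets of $A$, viewed as a discrete abelian group. In the other cases, take the Haar measures of the compact subgroups. If $E^A=0$, then \eqref{average} and Corollary \ref{ergodic} give
\[\alpha(g)b(\mu_i)-b(\mu_i)=\pi(\mu_i)b(g)\to0,\]
uniformly on compact subsets of $G$.
\end{proof}

\begin{lem}\label{series}
Let $1=A_0\subset\dots\subset A_s=U$ be closed normal subgroups of $G$. Suppose that each $A_j/A_{j-1}$ is removable in $G/A_{j-1}$, and is either compact or central in $U/A_{j-1}$. Then $U$ is removable in $G$.
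\end{lem}
\begin{proof}
We use induction on $s$, the case $s=0$ being trivial. Let $b$ be a cocycle in a WAP module with $E^U=0$. Since $A_1$ is removable, we may assume that $E=E^{A_1}$, so that $b|_{A_1}$ is a homomorphism. It vanishes if $A_1$ is compact. It also vanishes if $A_1$ is central in $U$, because then $b(A_1)\subset E^U=0$ by \eqref{equiv}. Thus $\pi$ and $b$ factor through $G/A_1$, where the induction hypothesis applies.
\end{proof}

\begin{cor}[cf.\ \cite{BRS,CT}]\label{nilp}
Compact-by-nilpotent locally compact groups have Property $\WAPT$.
\end{cor}
\begin{proof}
Apply the two lemmas to the series made of the compact normal subgroup, followed by the preimages of the upper central series of the quotient.
\end{proof}

\subsection{Averaging over balls}

Norms over non-Archimedean fields are understood to be ultrametric.

\begin{prop}\label{balls}
Let $A$ be a closed normal subgroup of $G$ which is a finite-dimensional normed vector space over a local field. Suppose that $G$ acts on $A$ by similarities:
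\[|gag^{-1}|=e^{\theta(g)}|a|\qquad(g\in G,\ a\in A),\]
where $\theta:G\to\R$ is a continuous homomorphism. Then $A$ is removable.
\end{prop}
\begin{proof}
Let $b$ be a cocycle in a WAP module with $E^A=0$. For $r\in\R$, let $\mu_r$ be the normalized restriction of the Haar measure of $A$ to the ball $B_r=\{a:|a|\le e^r\}$, and put
\[y(r)=b(\mu_r).\]
In the Archimedean case, the volume of a ball is proportional to a power of its radius. In the non-Archimedean case, the balls are compact open subgroups exhausting $A$. In both cases $(\mu_r)$ is asymptotically $A$-invariant as $r\to+\infty$. The map $y$ is continuous in the first case and a step function in the second, so it is locally integrable.

We have $g\mu_rg^{-1}=\mu_{r+\theta(g)}$. Hence \eqref{average} becomes
\begin{equation}\label{slide}
\alpha(g)y(r)=y(r+\theta(g))+\eps(g,r),\qquad \eps(g,r)=\pi(\mu_{r+\theta(g)})b(g).
\end{equation}
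Here $\|\eps(g,r)\|\le\|b(g)\|$, and by Corollary \ref{ergodic}, $\eps(g,r)\to0$ as $r\to+\infty$, uniformly for $g$ in compact subsets. If $\theta=0$, the points $y(r)$ are thus almost fixed, and we are done.

Otherwise, choose $t$ with $\theta(t)>0$. We claim that $\|y(r)\|=o(r)$ as $r\to+\infty$. If $\pi(t)v=v$, then for all $a\in A$,
\[\|\pi(a)v-v\|=\|\pi(t^{-n}at^n)v-v\|\to0,\]
so $v\in E^A=0$ (this is Mautner's argument). Corollary \ref{ergodic} therefore applies to $\langle t\rangle$, and gives
\[\frac1n\,b(t^n)=\frac1n\sum_{i=0}^{n-1}\pi(t^i)b(t)\to0.\]
For $r\ge0$ and $n=\lceil r/\theta(t)\rceil$ we have $B_r\subset t^nB_0t^{-n}$, whence
\[\|y(r)\|\le2\|b(t^n)\|+\max_{B_0}\|b\|=o(r),\]
as claimed.

Now put $x_R=\frac1R\int_0^Ry(r)\,dr$. Integrating \eqref{slide}, we obtain
\[\alpha(g)x_R-x_R=\frac1R\int_R^{R+\theta(g)}y(r)\,dr-\frac1R\int_0^{\theta(g)}y(r)\,dr+\frac1R\int_0^R\eps(g,r)\,dr.\]
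As $R\to\infty$, all three terms tend to $0$ uniformly for $g$ in compact subsets, the first one by the claim. So the points $x_R$ are almost fixed.
\end{proof}

\subsection{Irreducible actions are by similarities}

The next lemma belongs to the circle of classical boundedness results for irreducible linear groups, such as that of Conze--Guivarc'h \cite{CG}. The passage to a singular limit in its proof is a well-known device of Furstenberg \cite{Fur}.

\begin{lem}\label{similar}
Let $\K$ be a local field, and let $N\subset\GL_d(\K)$ be an irreducible compact-by-nilpotent subgroup, not necessarily closed. Then $\K^d$ has a norm such that $|gw|=|\det g|^{1/d}|w|$ for all $g\in N$ and $w\in\K^d$.
\end{lem}
\begin{proof}
Write $\|\cdot\|$ for the sup norm and for its operator norm, and put $\ell(g)=|\det g|^{-1/d}\|g\|$. It suffices to show that $\ell$ is bounded on $N$, for then we can take
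\[|w|=\sup_{g\in N}|\det g|^{-1/d}\|gw\|.\]
Choose normal subgroups $N_0\subset\dots\subset N_s=N$ with $N_0$ compact and $[N_{j+1},N]\subset N_j$. The function $\ell$ is bounded on $N_0$. Suppose that it is bounded on $N_j$, and that $\ell(z_n)\to\infty$ for some sequence $z_n\in N_{j+1}$.

Let $T_n$ be a scalar multiple of $z_n$ of norm $1$. Passing to a subsequence, $T_n$ converges to a nonzero matrix $T$, which is singular since $|\det T_n|=\ell(z_n)^{-d}$. Fix $g\in N$. The commutators $h_n=z_ngz_n^{-1}g^{-1}$ lie in $N_j$ and have determinant $1$, so the norms $\|h_n\|=\ell(h_n)$ are bounded. For $w\in\ker T$ we get
\[Tgw=\lim T_ngw=\lim h_ngT_nw=0.\]
Thus $\ker T$ is a nonzero proper invariant subspace, a contradiction. Hence $\ell$ is bounded on $N_{j+1}$, and by induction on $N$.
\end{proof}

\subsection{Proof of Theorem \ref{criterion}}

Refine the series so that $G$ acts irreducibly on each vector factor. By Lemma \ref{similar}, it then acts on these factors by similarities. Every factor is now removable in the corresponding quotient of $G$, by Lemma \ref{easy} or Proposition \ref{balls}. By Lemma \ref{series}, $U$ is removable.\qed

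\section{Groups in the class $\mathfrak{C}$}\label{s:main}

\subsection{A central series}

\begin{lem}\label{unip}
Let $U=U_1\times\dots\times U_m$, where each $U_i$ is open in a unipotent group over a local field of characteristic zero. Then $U$ has a finite central series of closed subgroups whose factors are compact, or isomorphic to some $\R^d$ or $\Q_p^d$. It is invariant under the topological automorphisms preserving each $U_i$, and these act linearly on the vector factors.
\end{lem}
\begin{proof}
Continuous automorphisms of $\R^d$ and $\Q_p^d$ are linear, so we only need to construct the series. We may assume that $U$ is open in a single unipotent group $L$. Identify $L$ with its Lie algebra by the exponential map, and restrict scalars to $\R$ or $\Q_p$. Two elements of $L$ commute if and only if their bracket vanishes. As $U$ spans $L$, its center is $Z(U)=U\cap Z(L)$. Hence $Z(U)$ is open in the vector space $Z(L)$, and $U/Z(U)$ is open in $L/Z(L)$. By induction, the factors of the upper central series of $U$ are open subgroups of vector spaces.

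An open subgroup of $\R^d$ is all of $\R^d$. An open subgroup $B$ of $\Q_p^d$ is a closed $\Z_p$-submodule, and the characteristic subgroup $B'=\bigcap_np^nB$ is the largest linear subspace it contains. We finish by checking that $B/B'$ is compact. Otherwise it contains elements $x_n$ of sup norm $p^{k_n}\to\infty$. A subsequence of $p^{k_n}x_n$ converges to some $x\ne0$, and $p^{-j}x=\lim p^{k_n-j}x_n$ lies in $B/B'$ for every $j$. So $B/B'$ contains a line, contradicting the maximality of $B'$.
\end{proof}

\subsection{Proof of Theorem \ref{Main}}

Let $G=UN$ be as in Definition \ref{defc}. The group $G/U$ is a continuous image of $N$, so it is compact-by-nilpotent. The series of Lemma \ref{unip} is normal in $G$, and $G$ acts on its factors through $G/U$. By Theorem \ref{criterion}, $U$ is removable.

Let $b$ be a cocycle in a WAP module with $E^G=0$. Since $U$ is removable, we may assume that $E=E^U$. Then $b|_U$ is a homomorphism, and for $v\in V_i$, \eqref{equiv} gives
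\[\|b(v)\|=\|b(t_i^{-n}vt_i^n)\|\to0.\]
So $b$ vanishes on the cocompact subgroup $V_1\cdots V_k$. It is therefore bounded on $U$, and hence zero on $U$. Thus $\pi$ and $b$ factor through $G/U$, and $b$ is an almost coboundary by Corollary \ref{nilp}.\qed

\begin{rem}
The compact generation of $N$ was not used, and in (c) it is enough that the contracted elements generate a cocompact subgroup. Condition (b) only served to produce the central series. The proof thus also covers the positive characteristic variant described in the introduction of \cite{CT}, where the series comes from a $G$-invariant Lie algebra structure over $\mathbf{F}_p(\!(t)\!)$.
\end{rem}

\section{Other results}\label{s:other}

\subsection{Finite-dimensional quotients}

We write $\Hom(U,\R)$ for the space of continuous homomorphisms.

\begin{prop}\label{fdcrit}
Let $U$ be a nilpotent removable subgroup of $G$ such that $G/U$ is compact-by-nilpotent. If $\Hom(U,\R)$ is finite-dimensional, then $G$ has Property $\WAPFD$. If it is zero, then $G$ has Property $\WAPT$.
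\end{prop}
\begin{proof}
Let $b$ be a cocycle in a WAP module $E$ which is not an almost coboundary. Passing to the quotient $E/E_U\simeq E^U$, we may assume that $U$ acts trivially. The span $F$ of $b(U)$ is invariant by \eqref{equiv}. A continuous linear form on $F$ is determined by its composition with the homomorphism $b|_U$. Hence $F$ is finite-dimensional, and is zero if $\Hom(U,\R)=0$.

If $F=0$, then $b$ factors through $G/U$. By Corollary \ref{nilp}, its component in $E^G$ is a nonzero homomorphism. So $E^G\neq0$, and $b$ is unbounded in a one-dimensional quotient of $E^G\simeq E/E_G$.

If $F\ne0$, choose a bounded projection $P_0$ onto $F$. The group $G$ is amenable, so we can define $Pv$ as the left-invariant mean of the bounded continuous $F$-valued function $g\mapsto\pi(g)P_0\pi(g^{-1})v$. Then $P$ is a bounded equivariant projection onto $F$. Since $Pb|_U=b|_U$ is a nonzero homomorphism, $b$ is unbounded modulo $\ker P$.
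\end{proof}

\begin{lem}\label{index}
If an open subgroup $G'$ of finite index in $G$ has Property $\WAPFD$, then so does $G$.
\end{lem}
\begin{proof}
Write $G=g_1G'\sqcup\dots\sqcup g_kG'$ with $g_1=1$, and let $b$ be a cocycle in a WAP $G$-module. For $g\in G$, write $gg_j=g_{\sigma(j)}h_j$, with $\sigma$ a permutation and $h_j\in G'$. For $x\in E$, the point $x'=\frac1k\sum_j\alpha(g_j)x$ satisfies
\[\|\alpha(g)x'-x'\|\le\max_j\|\alpha(h_j)x-x\|.\]
The $h_j$ stay in a compact subset of $G'$ when $g$ stays in a compact subset of $G$. So if $b|_{G'}$ is an almost coboundary, then so is $b$. If not, $b|_{G'}$ is unbounded modulo a closed $G'$-submodule $W$ of finite codimension. Then $b$ is unbounded modulo the $G$-submodule $\bigcap_j\pi(g_j)W$, which also has finite codimension.
\end{proof}

\subsection{Lie groups and $p$-adic groups}

\begin{proof}[Proof of Theorem \ref{fd}(1) and (2)]
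By Lemma \ref{index}, we may assume that the Lie group $G$, or the algebraic group $\mathbb{G}$, is connected.

(1) Let $U$ be the nilradical of $G$. By amenability, the Lie algebra of $G/U$ is the product of a compact semisimple algebra and an abelian one, so $G/U$ is compact-by-abelian. The closures of the terms of the lower central series of $U$ form a central series, whose factors are connected abelian Lie groups. Each factor is an extension of a vector group by a characteristic torus. Thus $U$ is removable by Theorem \ref{criterion}, and Proposition \ref{fdcrit} applies.

(2) Let $U$ be the group of $\Q_p$-points of the unipotent radical. Then $\mathbb{G}(\Q_p)/U$ is abelian, and $U$ is removable by Lemma \ref{unip} and Theorem \ref{criterion}. Each $u\in U$ lies in the compact subgroup $\exp(\Z_p\log u)$, so $\Hom(U,\R)=0$. Proposition \ref{fdcrit} gives both properties.
\end{proof}

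\subsection{Groups of finite rank}

We induce from a lattice, as in \cite{Sha,CT}, but only for one abelian factor at a time. This avoids both the construction in \cite{CT} of a cocompact hull for the whole group and the covering theorem of Kropholler--Lorensen \cite{KL}. We use the following theorem of Diestel \cite{Die}: if $C$ is a weakly compact convex subset of a Banach space $E$, and $D$ is a finite measure space, then the $C$-valued functions form a weakly compact subset of $L^1(D,E)$.

\begin{lem}\label{lattice}
Let $A$ be a normal subgroup of a discrete group $\Gamma$, isomorphic to a group between $\Z^d$ and $\Z[1/m]^d$. If $\Gamma$ acts on $A$ through an abelian quotient, then $A$ is removable in $\Gamma$.
\end{lem}
\begin{proof}
Let $B=A+\prod_{p\mid m}\Z_p^d$, the closure of $A$ in $\prod_{p\mid m}\Q_p^d$. Splitting the torsion group $B/\prod\Z_p^d$ into primary components shows that $B$ is a product of open subgroups of the $\Q_p^d$. Embedded diagonally, $A$ is a lattice in $\hat A=\R^d\times B$, with fundamental domain $D=[0,1)^d\times\prod\Z_p^d$. We give $D$ measure $1$. The group $\Gamma$ acts on $A$ by rational matrices. This action extends to $\hat A$, where it preserves the Haar measure because it preserves a lattice. By Lemma \ref{unip} and Theorem \ref{criterion}, $\hat A$ is removable in $G=\hat A\rtimes\Gamma$.

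Let $b$ be a cocycle in a WAP $\Gamma$-module with $E^A=0$. Let $X$ be the space of classes of locally integrable maps $f:\hat A\to E$ such that
\[f(x+a)=\alpha(a)^{-1}f(x)\qquad(a\in A).\]
It is an affine space over the Banach space $\hat E\simeq L^1(D,E)$, defined in the same way with $\pi$ in place of $\alpha$. The formulas
\[(zf)(x)=f(x-z),\qquad(\gamma f)(x)=\alpha(\gamma)f(\gamma^{-1}\cdot x)\qquad(z\in\hat A,\ \gamma\in\Gamma)\]
define a continuous affine isometric action of $G$ on $X$.

The $\hat A$-invariant vectors of $\hat E$ are the constants with values in $E^A$, so they are zero. Moreover, $\hat E$ is WAP. Indeed, if $f\in\hat E$ takes finitely many values on $D$, then all its $G$-translates take values in a fixed finite union of $\pi(\Gamma)$-orbits. The closed convex hull of this union is weakly compact by Krein's theorem, so the orbit of $f$ is relatively weakly compact by Diestel's theorem. Such functions are dense, and for an isometric representation the vectors with relatively weakly compact orbit form a closed subspace.

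Hence $X$ has almost fixed points $(f_i)$. Put $v_i=\int_Df_i$, and fix $\gamma\in\Gamma$. The set $D'=\gamma\cdot D$ is another fundamental domain, and $\alpha(\gamma)v_i=\int_{D'}\gamma f_i$. Therefore
\begin{align*}
\|\alpha(\gamma)v_i-v_i\|&\le\|\gamma f_i-f_i\|+\int_{D'}\int_D\|f_i(x)-f_i(y)\|\,dy\,dx\\
&\le\|\gamma f_i-f_i\|+\int_{\overline{D-D'}}\|zf_i-f_i\|\,dz.
\end{align*}
This tends to $0$, since $\overline{D-D'}$ is compact. So $b$ is an almost coboundary.
\end{proof}

\begin{proof}[Proof of Theorem \ref{fd}(3)]
We use two classical facts; see \cite{LR}, or the summary in \cite[\S1]{KL}. First, by a theorem of Robinson, such a group $\Gamma$ is \emph{minimax}: it has a finite subnormal series with finite, cyclic or quasicyclic factors. Second, a virtually solvable minimax group has a nilpotent normal subgroup $U$ with virtually abelian quotient. By Lemma \ref{index}, we may assume that $\Gamma/U$ is abelian.

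The factors of the upper central series of $U$ are abelian minimax groups, on which $\Gamma$ acts through $\Gamma/U$. Refine the series by their torsion subgroups. A torsion factor is the increasing union of the finite characteristic subgroups $\{a:n!\,a=0\}$, so Lemma \ref{easy} applies to it. A torsion-free factor $A$ contains some $\Z^d$ with $A/\Z^d$ torsion. Only finitely many primes occur in this minimax quotient, so $A\subset\Z[1/m]^d$ for some $m$, and Lemma \ref{lattice} applies. By Lemma \ref{series}, $U$ is removable in $\Gamma$. Since $U$ is minimax, $\Hom(U,\R)$ is finite-dimensional, and Proposition \ref{fdcrit} completes the proof.
\end{proof}

\end{document}
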